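\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the mild It\^o formula\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mild It\^o formula of Cox, Jentzen, Kurniawan \& Pu\v{s}nik is a chain rule
for mild solutions of stochastic partial differential equations (SPDEs), and for
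their numerical approximations, in UMD Banach spaces with type~2. Its known proof
rests on the It\^o formula in UMD spaces, which in turn is obtained by
approximation from the finite dimensional It\^o formula. In this article we prove
the mild It\^o formula, under the same hypotheses, without quoting an It\^o
formula of any kind. We apply a bounded function to the difference of the two
sides and show that the expectation of the result has time derivative zero. The
tools are Taylor's formula, Lebesgue's differentiation theorem, and the
$L^2$-estimate by which the stochastic integral is defined.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

It\^o's formula applies to sums of a Bochner integral and a stochastic integral
whose integrands do not depend on the upper limit. A mild solution $X$ of an SPDE
is in general not of this form, since an evolution family $S_{s,t}$ appears under
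both integrals. Da Prato, Jentzen \& R\"ockner~\cite[Theorem~1]{DJR} found a
substitute in Hilbert spaces, the mild It\^o formula. Cox, Jentzen, Kurniawan \&
Pu\v{s}nik~\cite[Theorem~3.5]{CJKP} established it, with stopping times, in UMD
(unconditional martingale differences) Banach spaces with type~2. We give a
simpler proof of their theorem; see Theorem~\ref{thm:mild} in
Subsection~\ref{sec:mildito} below.

The proof in~\cite{CJKP} has two parts. The first is the observation that
$t\mapsto S_{t,T}X_t$ has a modification which is an ordinary It\^o process. It
comes from~\cite{DJR}, where the idea is credited to Conus \& Dalang~\cite{CD}.
This part takes a few lines, and we keep it (Lemma~\ref{lem:regularization}). The
difficulty lies in the second part, the It\^o formula in UMD spaces, which is
quoted from Brze\'zniak, Van Neerven, Veraar \& Weis~\cite[Theorem~2.4]{BNVW}
(for 2-smooth spaces see Neidhardt~\cite{Neidhardt} and Brze\'zniak~\cite{Brz}).
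The argument in~\cite{BNVW} approximates the drift and the diffusion by elementary
processes, extracts a subsequence along which the paths converge uniformly, and
passes to the limit in each term. It then invokes the finite dimensional It\^o
formula, which needs a proof of its own. Other approaches add up Taylor expansions
over small time steps and require a quadratic variation to be identified; see,
e.g., Di Girolami \& Russo~\cite{DGR} and Hirai~\cite{Hirai}.

We replace the second part by the differentiation of one real function. Let $D_t$
be the difference of the two sides of It\^o's formula for a real valued test
function, and let
\[
  m(t)=\E\big[1-\exp(-D_t^2)\big].
\]
After stopping, $m$ is absolutely continuous. At almost every time, the increment
of an It\^o process over a step of length $h$ is conditionally Gaussian up to an
error $o(\sqrt h)$ in $L^2$. A single Taylor expansion therefore gives $m'$
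(Proposition~\ref{prop:dynkin} in Subsection~\ref{sec:dynkin}). The ordinary chain
rule shows that $m'=0$, so $D=0$ (Proposition~\ref{prop:ito} in
Subsection~\ref{sec:standard}). Since only an expectation is differentiated, the
second order term has to be identified only in the mean, and this is a covariance
computation. The proof needs no partitions, no quadratic variation, and no
approximation of the process by elementary ones. The finite dimensional It\^o
formula is a special case and is not an input. We assume textbook analysis and the
construction of the stochastic integral, recalled in Subsection~\ref{sec:setting},
and prove everything else.

Both steps have precedents in finite dimensions. Stroock \&
Varadhan~\cite[Chapter~4]{SV} derive It\^o's formula from a martingale property by
enlarging the state vector and showing that the difference of the two sides is
degenerate. The derivative which we compute is the expectation of a mean forward
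derivative in the sense of Nelson~\cite{Nelson}. For Lebesgue differentiation in
that context see Armstrong \& Ionescu~\cite{AI} and Duan et al.~\cite{DGHH}. Our
contribution is to combine these ideas into a direct proof in Banach spaces.

\subsection{Notation}
\label{sec:notation}

All spaces are real, and we omit the subscript of a norm when the space is clear.
For Banach spaces $E$ and $F$ we write $L(E,F)$ for the bounded linear maps
$E\to F$ and $L^{(2)}(E,F)$ for the bounded bilinear maps $E\times E\to F$. A
function $\varphi$ belongs to $C^{1,2}([r,T]\times E,F)$ if $\varphi$,
$\partial_t\varphi$, and the Fr\'echet derivatives $\partial_x\varphi$ and
$\partial_x^2\varphi$ exist and are jointly continuous. We write $[x,y]$ for the
line segment between $x,y\in E$.

We fix a separable Hilbert space $U$ with orthonormal basis $\U$. The letter $I$
denotes a finite subset of $\U$, and $P_I$ is the orthogonal projection onto its
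span. Limits as $I\uparrow\U$ are taken along the finite subsets ordered by
inclusion. Let $g_u$, $u\in\U$, be independent standard normal random variables.
The space $\gamma(U,E)$ consists of those $z\in L(U,E)$ for which
$\xi_I(z)=\sum_{u\in I}g_u\,zu$ has a limit $\xi(z)$ in $L^2$ as $I\uparrow\U$.
Its norm is $\|z\|=(\E\|\xi(z)\|^2)^{1/2}$. From this definition and Jensen's
inequality we have, for all $z\in\gamma(U,E)$ and $A\in L(E,F)$,
\begin{equation}
\label{eq:gamma}
  \|Az\|\le\|A\|\,\|z\|,\qquad
  \|zP_I\|\le\|z\|,\qquad
  \lim_{I\uparrow\U}\|z-zP_I\|=0 .
\end{equation}

\section{Preliminary results}
\label{sec:prelim}

This section records two known facts, with their proofs.

\subsection{Traces of bilinear maps}

The first lemma and its Gaussian proof are essentially~\cite[Lemma~2.3]{BNVW}.

\begin{lemma}[Traces]
\label{lem:trace}
Let $E$ and $F$ be Banach spaces, let $\beta\in L^{(2)}(E,F)$, and let
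$z\in\gamma(U,E)$. Then
\begin{enumerate}[(i)]
\item the limit $\tr_z\beta=\lim_{I\uparrow\U}\sum_{u\in I}\beta(zu,zu)$ exists in
  $F$, and
\item it depends continuously on $(\beta,z)$ and satisfies
  $\|\tr_z\beta\|\le\|\beta\|\,\|z\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
The $g_u$ are orthonormal, so
\[
  \sum_{u\in I}\beta(zu,zu)=\E\,\beta(\xi_I(z),\xi_I(z))
  \longrightarrow\E\,\beta(\xi(z),\xi(z)).
\]
Item~(ii) follows because $\xi$ is a linear isometry into $L^2$.
\end{proof}

\subsection{Lebesgue points of stochastic processes}

The second lemma is Lebesgue's differentiation theorem for Bochner spaces.

\begin{lemma}[Lebesgue points]
\label{lem:lebesgue}
Let $p\in[1,\infty)$, let $E$ be a separable Banach space, and let
$(f_s)_{s\in[r,T]}$ be a jointly measurable $E$-valued process with
$\E\int_r^T\|f_s\|^p\,ds<\infty$. Then for almost every $t\in[r,T)$ we have
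$\E\|f_t\|^p<\infty$ and
\[
  \lim_{h\downarrow0}\frac1h\int_t^{t+h}\E\|f_s-f_t\|^p\,ds=0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lebesgue}]
By Fubini's theorem, $s\mapsto f_s$ belongs to $L^p(r,T;L^p(\P;E))$. Hence almost
every $f_t$ lies in the closure of one countable set
$\mathcal D\subseteq L^p(\P;E)$. Apply the scalar differentiation theorem to
$s\mapsto\E\|f_s-y\|^p$ for each $y\in\mathcal D$. For almost every $t$, the upper
limit of the displayed averages is then at most $2^p\,\E\|f_t-y\|^p$ for all
$y\in\mathcal D$. Let $y\to f_t$.
\end{proof}

\section{Mild stochastic calculus in Banach spaces}
\label{sec:calculus}

In this section we pass from a mild It\^o process to an ordinary one, prove
It\^o's formula first in the mean and then pathwise, and deduce the main theorem.

\subsection{Setting}
\label{sec:setting}

Let $0\le t_0<T<\infty$ and $r\in[t_0,T)$. Let $(\Omega,\mathcal F,\P)$ be a
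probability space with a normal filtration $\F=(\F_t)_{t\in[t_0,T]}$, and let $W$
be an $\operatorname{Id}_U$-cylindrical $\F$-Wiener process. We call a Banach
space \emph{admissible} if it is separable, is UMD, and has type~2. If $E$ is
admissible, then so is $E\times\R$. Let $\check V$, $V$, $\hat V$, and $\V$ be
admissible, with $\check V\subseteq V\subseteq\hat V$ continuously and densely.

Let $E$ be admissible, and let $b$ be a predictable $\gamma(U,E)$-valued process
with $\int_{t_0}^T\|b_s\|^2\,ds<\infty$ a.s. The integral
$M_t=\int_{t_0}^t b_s\,dW_s$ is a continuous adapted process. Its construction
gives the following properties (see~\cite[Subsection~4.2 and
Proposition~5.3]{NVW}).
\begin{enumerate}[(a)]
\item The integral is linear in $b$, commutes with bounded linear operators
  between admissible spaces, and is unchanged if $b$ is altered on a
  $ds\otimes\P$-null set. For every stopping time $\sigma$ we have
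  $M_{t\wedge\sigma}=\int_{t_0}^t\one_{\{s\le\sigma\}}b_s\,dW_s$.
\item If $u\in U$ and $x\in L^2(\P;E)$ is $\F_t$-measurable, then
  $\int_t^{t+h}\langle\cdot,u\rangle x\,dW_s=(W_{t+h}u-W_tu)\,x$.
\item If $\E\int_{t_0}^T\|b_s\|^2\,ds<\infty$, then $M$ is a martingale and, with
  a constant $c$ depending only on $E$,
  \begin{equation}
  \label{eq:L2}
    \E\|M_{t+h}-M_t\|^2\le c\int_t^{t+h}\E\|b_s\|^2\,ds .
  \end{equation}
\end{enumerate}
The geometry of $E$ enters only through~\eqref{eq:L2}, and this estimate is
elementary. For a step integrand, the increments $d_i$ of $M$ over the steps are
martingale differences, and $\sum_i\E\|d_i\|^2=\int\E\|b_s\|^2\,ds$. With
independent random signs $\varepsilon_i$, the definitions of UMD and type~2 give
$\E\|\sum_id_i\|^2\le C\,\E\|\sum_i\varepsilon_id_i\|^2\le c\sum_i\E\|d_i\|^2$.

An \emph{It\^o process} in $E$ on $[r,T]$, with drift $a$ and diffusion $b$, is a
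continuous adapted process $X$ such that
\[
  X_t=X_r+\int_r^ta_s\,ds+\int_r^tb_s\,dW_s,\qquad t\in[r,T].
\]
Here $a$ and $b$ are predictable with values in $E$ and $\gamma(U,E)$, and
$\int_r^T(\|a_s\|+\|b_s\|^2)\,ds<\infty$ a.s. As $\F$ is normal, we may take this
integral to be finite on all of $\Omega$. For such a process and for
$\varphi\in C^{1,2}([r,T]\times E,F)$ we put
\begin{align*}
  (\L^X\varphi)_s
  &=\partial_t\varphi(s,X_s)+\partial_x\varphi(s,X_s)\,a_s
    +\tfrac12\tr_{b_s}\partial_x^2\varphi(s,X_s),\\
  \Lambda_t(\varphi,X)
  &=\int_r^t\big(\|a_s\|+\|b_s\|^2\big)\,ds
    +\max\big(\|\partial_t\varphi\|+\|\partial_x\varphi\|
    +\|\partial_x^2\varphi\|\big)(s,x).
\end{align*}
The maximum is over $s\in[r,T]$ and $x\in[X_v,X_w]$ with $v,w\in[r,t]$. Write
$x=\theta X_{v\wedge t}+(1-\theta)X_{w\wedge t}$. We are then maximizing a jointly
continuous function of $(t,s,v,w,\theta)$ over the fixed compact set
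$[r,T]^3\times[0,1]$. Hence $\Lambda=\Lambda(\varphi,X)$ is finite, continuous,
nondecreasing, and adapted. By~\eqref{eq:gamma} and Lemma~\ref{lem:trace},
\begin{equation}
\label{eq:bounds}
  \|(\L^X\varphi)_s\|\le\Lambda_T\big(1+\|a_s\|+\|b_s\|^2\big),\qquad
  \|\partial_x\varphi(s,X_s)\,b_s\|\le\Lambda_T\|b_s\| .
\end{equation}

\subsection{Mild It\^o processes}
\label{sec:processes}

We recall the class of processes from~\cite[Definition~3.1]{CJKP}.

\begin{definition}[Mild It\^o process]
\label{def:mild}
A predictable $V$-valued process $(X_t)_{t\in[t_0,T]}$ is a mild It\^o process
with evolution family $S$, mild drift $Y$, and mild diffusion $Z$ if
\begin{enumerate}[(i)]
\item $Y$ and $Z$ are predictable with values in $\hat V$ and $\gamma(U,\hat V)$,
\item the operators $S_{s,t}\in L(\hat V,\check V)$, $t_0\le s<t\le T$, satisfy
  $S_{t_2,t_3}S_{t_1,t_2}=S_{t_1,t_3}$ for $t_1<t_2<t_3$, and
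  $(s,t)\mapsto S_{s,t}y$ is Borel measurable for every $y\in\hat V$, and
\item for every $t\in(t_0,T]$ we have a.s.\
  $\int_{t_0}^t\big(\|S_{s,t}Y_s\|_{\check V}
  +\|S_{s,t}Z_s\|_{\gamma(U,\check V)}^2\big)\,ds<\infty$ and
  \begin{equation}
  \label{eq:mild}
    X_t=S_{t_0,t}X_{t_0}+\int_{t_0}^tS_{s,t}Y_s\,ds+\int_{t_0}^tS_{s,t}Z_s\,dW_s .
  \end{equation}
\end{enumerate}
\end{definition}

We set $S_{T,T}=0$; any other choice would do. The maps $(s,y)\mapsto S_{s,t}y$
and $(s,z)\mapsto S_{s,t}z=\lim_{I\uparrow\U}S_{s,t}zP_I$ are Borel in $s$ and
continuous in the second variable, so they are jointly Borel. Thus $S_{s,t}X_s$,
$S_{s,t}Y_s$, and $S_{s,t}Z_s$ are predictable in $s$. The next lemma is the part
of the argument which we share with~\cite{DJR,CJKP}.

\begin{lemma}[Passage to an It\^o process]
\label{lem:regularization}
Let $X$, $S$, $Y$, and $Z$ be as in Definition~\ref{def:mild}. Then
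\begin{enumerate}[(i)]
\item there is a continuous $\check V$-valued process $(\bar X_t)_{t\in[t_0,T]}$
  with $\bar X_t=S_{t,T}X_t$ a.s.\ for every $t\in[t_0,T)$,
\item every such $\bar X$ is an It\^o process in $\check V$ with drift
  $S_{s,T}Y_s$ and diffusion $S_{s,T}Z_s$, and
\item $\bar X_s=S_{s,T}X_s$ holds $ds\otimes\P$-almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:regularization}]
Applying $S_{t,T}$ to~\eqref{eq:mild} gives, for every $t\in(t_0,T)$, a.s.
\[
  S_{t,T}X_t=S_{t_0,T}X_{t_0}+\int_{t_0}^tS_{s,T}Y_s\,ds
  +\int_{t_0}^tS_{s,T}Z_s\,dW_s .
\]
For $t=t_0$ this identity is trivial. The right hand side is an It\^o process on
$[t_0,T]$, by item~(iii) of Definition~\ref{def:mild} at time $T$. This proves~(i).
Continuous processes which agree a.s.\ at every $t<T$ are indistinguishable, which
proves~(ii). Item~(iii) follows from Fubini's theorem, since both sides are
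jointly measurable.
\end{proof}

\subsection{A Dynkin-type formula}
\label{sec:dynkin}

We first consider an integrand which is frozen at time $t$.

\begin{lemma}[Frozen integrands]
\label{lem:frozen}
In the setting of Subsection~\ref{sec:setting}, let $E$ be admissible, let
$t\in[t_0,T)$, let $R\in L^2(\P;\gamma(U,E))$ be $\F_t$-measurable, and put
$G_h=h^{-1/2}\int_t^{t+h}R\,dW_s$ for $h\in(0,T-t]$. Then
\begin{enumerate}[(i)]
\item the law of $G_h\in L^2(\P;E)$ does not depend on $h$, and
\item $\E\,B(G_h,G_h)=\E\tr_RB$ for every bounded, strongly $\F_t$-measurable
  $B\colon\Omega\to L^{(2)}(E,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
Suppose that $R=RP_I$. Then $G_h=\sum_{u\in I}h^{-1/2}(W_{t+h}u-W_tu)\,Ru$. The
scalar coefficients are independent standard normal variables, independent of
$\F_t$, and both claims follow. For general $R$ let $I$ increase to $\U$ along a
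sequence. Then $RP_I\to R$ in $L^2$ by~\eqref{eq:gamma} and dominated convergence.
Both claims pass to the limit by~\eqref{eq:L2} and Lemma~\ref{lem:trace}.
\end{proof}

The following proposition is the analytic core of the article.

\begin{proposition}[It\^o's formula in the mean]
\label{prop:dynkin}
In the setting of Subsection~\ref{sec:setting}, let $X$ be an It\^o process on
$[r,T]$ in an admissible space $E$, let $\psi\in C^{1,2}([r,T]\times E,\R)$ be
bounded, and assume that $\Lambda_T(\psi,X)\le K$ for a constant $K$. Then
$m(t)=\E\,\psi(t,X_t)$ is absolutely continuous on $[r,T]$, and
$m'(t)=\E(\L^X\psi)_t$ for almost every $t$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:dynkin}]
Let $a$ and $b$ be the drift and the diffusion of $X$. For $r\le t<t+h\le T$ put
\begin{gather*}
  \Delta_h=X_{t+h}-X_t,\qquad A_h=\int_t^{t+h}\|a_s\|\,ds,\\
  B_h=2\int_0^1(1-\theta)\,\partial_x^2\psi(t,X_t+\theta\Delta_h)\,d\theta .
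\end{gather*}
Then $A_h\le K$ and $\|B_h\|\le K$. As $h\downarrow0$ we have $A_h\to0$ and
$B_h\to B:=\partial_x^2\psi(t,X_t)$ on $\Omega$. Taylor's formula gives
\[
  \psi(t+h,X_{t+h})-\psi(t,X_t)
  =\int_t^{t+h}\partial_t\psi(s,X_{t+h})\,ds
  +\partial_x\psi(t,X_t)\Delta_h+\tfrac12B_h(\Delta_h,\Delta_h).
\]
The functional $\partial_x\psi(t,X_t)$ is bounded and $\F_t$-measurable, so the
martingale part of $\Delta_h$ contributes nothing to the mean of the linear term.
Hence
\begin{equation}
\label{eq:increment}
\begin{split}
  m(t+h)-m(t)
  &=\int_t^{t+h}\E\big[\partial_t\psi(s,X_{t+h})+\partial_x\psi(t,X_t)\,a_s\big]\,ds\\
  &\quad+\tfrac12\,\E\,B_h(\Delta_h,\Delta_h).
\end{split}
\end{equation}
By~\eqref{eq:L2} we have
$\E\|\Delta_h\|^2\le2K\,\E A_h+2c\int_t^{t+h}\E\|b_s\|^2\,ds$. Thus
$|m(t+h)-m(t)|$ is at most a constant times
$\int_t^{t+h}\E[1+\|a_s\|+\|b_s\|^2]\,ds$, and $m$ is absolutely continuous.

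By Lemma~\ref{lem:lebesgue}, almost every $t\in[r,T)$ satisfies
$\E[\|a_t\|+\|b_t\|^2]<\infty$ and
\[
  \epsilon_h:=\frac1h\int_t^{t+h}\E\big[\|a_s-a_t\|+\|b_s-b_t\|^2\big]\,ds
  \longrightarrow0\qquad(h\downarrow0).
\]
Fix such a $t$, and divide~\eqref{eq:increment} by $h$. The first term on the right
tends to $\E[\partial_t\psi(t,X_t)+\partial_x\psi(t,X_t)\,a_t]$, by bounded
convergence and because $\epsilon_h\to0$. With $H_h=h^{-1/2}\Delta_h$, it remains
to show that
\begin{equation}
\label{eq:second}
  \E\,B_h(H_h,H_h)\longrightarrow\E\tr_{b_t}B .
\end{equation}
Let $G_h$ be as in Lemma~\ref{lem:frozen} with $R=b_t$. By~\eqref{eq:L2},
\[
  \E\|H_h-G_h\|^2
  \le\tfrac2h\,\E A_h^2+2c\,\epsilon_h
  \le2\,\E\big[A_h\|a_t\|\big]+2(K+c)\,\epsilon_h\longrightarrow0 ,
\]
where we used $A_h\le h\|a_t\|+\int_t^{t+h}\|a_s-a_t\|\,ds$ and dominated
convergence. Moreover,
\[
  |B_h(H_h,H_h)-B(G_h,G_h)|
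  \le K\|H_h-G_h\|\big(\|H_h\|+\|G_h\|\big)+\|B_h-B\|\,\|G_h\|^2 .
\]
The variables $\|G_h\|^2$ are integrable and all have the same law. The first term
on the right therefore tends to zero in the mean, by the Cauchy--Schwarz
inequality. So does the second, since the $\|G_h\|^2$ are uniformly integrable and
$\|B_h-B\|\to0$ boundedly. Finally $\E\,B(G_h,G_h)=\E\tr_{b_t}B$ by
Lemma~\ref{lem:frozen}, and~\eqref{eq:second} follows.
\end{proof}

\subsection{Standard It\^o formula}
\label{sec:standard}

We now obtain the pathwise formula from the formula in the mean by adjoining its
right hand side to the process as one more coordinate.

\begin{proposition}[It\^o's formula]
\label{prop:ito}
In the setting of Subsection~\ref{sec:setting}, let $X$ be an It\^o process on
$[r,T]$ in an admissible space $E$, with drift $a$ and diffusion $b$, and let
$\varphi\in C^{1,2}([r,T]\times E,\V)$. Then a.s., for all $t\in[r,T]$,
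\begin{equation}
\label{eq:ito}
  \varphi(t,X_t)=\varphi(r,X_r)+\int_r^t(\L^X\varphi)_s\,ds
  +\int_r^t\partial_x\varphi(s,X_s)\,b_s\,dW_s .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:ito}]
The integrals exist by~\eqref{eq:bounds}. Countably many bounded linear
functionals separate the points of $\V$, so we may assume that $\V=\R$. Write
$\Lambda=\Lambda(\varphi,X)$, and let $J_t$ be the right hand side
of~\eqref{eq:ito}.

Suppose first that $\Lambda_T$ is bounded by a constant. The pair
$\tilde X=(X,J)$ is an It\^o process in $E\times\R$ with drift and diffusion
\[
  \tilde a_s=\big(a_s,(\L^X\varphi)_s\big),\qquad
  \tilde b_su=\big(b_su,\partial_x\varphi(s,X_s)\,b_su\big).
\]
Let $f(t,(x,j))=\varphi(t,x)-j$, and let $f'$ be its derivative in $(x,j)$. By the
choice of $J$,
\[
  \L^{\tilde X}f=\L^X\varphi-\L^X\varphi=0,\qquad
  f'(s,\tilde X_s)\,\tilde b_s=0 .
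\]
Let $\chi(y)=1-e^{-y^2}$ and $\psi=\chi\circ f$. The chain rule gives, with $f$
and $f'$ evaluated at $(s,\tilde X_s)$,
\[
  (\L^{\tilde X}\psi)_s
  =\chi'(f)\,(\L^{\tilde X}f)_s
  +\tfrac12\,\chi''(f)\sum_{u\in\U}\big(f'\,\tilde b_su\big)^2=0 .
\]
The functions $\chi$, $\chi'$, and $\chi''$ are bounded, and the derivatives of
$f$ do not depend on $j$. Together with~\eqref{eq:bounds}, this shows that $\psi$
and $\Lambda_T(\psi,\tilde X)$ are bounded. Proposition~\ref{prop:dynkin} now
yields, for every $t$,
\[
  \E\,\chi\big(\varphi(t,X_t)-J_t\big)=\E\,\chi\big(\varphi(r,X_r)-J_r\big)=0 .
\]
Since $\chi>0$ away from $0$, we get $\varphi(t,X_t)=J_t$ a.s. Both sides are
continuous in $t$, so~\eqref{eq:ito} holds.

In the general case let $n\in\N$ and
$\sigma=\inf(\{t\colon\Lambda_t\ge n\}\cup\{T\})$. Then
$X^n_t=\one_{\{\Lambda_r<n\}}X_{t\wedge\sigma}$ is an It\^o process with drift
$\one_{(r,\sigma]}a$ and diffusion $\one_{(r,\sigma]}b$. The variable
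$\Lambda_T(\varphi,X^n)$ is at most $n$ on $\{\Lambda_r<n\}$ and is a constant on
the complement, where $X^n=0$. Hence~\eqref{eq:ito} holds for $X^n$. Its
stochastic integral is the one for $X$ stopped at $\sigma$. On $\{\Lambda_T<n\}$
we have $\sigma=T$ and $X^n=X$, so~\eqref{eq:ito} holds for $X$ on this event.
These events increase to $\Omega$.
\end{proof}

\subsection{Mild It\^o formula for stopping times}
\label{sec:mildito}

The next result is~\cite[Theorem~3.5]{CJKP}. We have corrected two misprints in
the arXiv version. In item~(v) the outer supremum there should be an infimum, as
in~\cite[Lemma~2.2]{CJKP}. In item~(vi) the integral should start at $r$, since
$\varphi$ is not defined before that time.

\begin{theorem}[Mild It\^o formula]
\label{thm:mild}
In the setting of Subsection~\ref{sec:setting}, let $X$ be a mild It\^o process
with evolution family $S$, mild drift $Y$, and mild diffusion $Z$. Let $\bar X$ be
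a continuous $\check V$-valued process with $\bar X_t=S_{t,T}X_t$ a.s.\ for every
$t\in[t_0,T)$. Let $\varphi\in C^{1,2}([r,T]\times\check V,\V)$, and let
$\tau\colon\Omega\to[r,T]$ be a stopping time. Then
\begin{enumerate}[(i)]
\item $\int_r^T\|\partial_x\varphi(s,S_{s,T}X_s)\,S_{s,T}Y_s\|_\V\,ds<\infty$ a.s.,
\item $\int_r^T\|\partial_x\varphi(s,S_{s,T}X_s)\,S_{s,T}Z_s\|_{\gamma(U,\V)}^2\,ds
  <\infty$ a.s.,
\item $\int_r^T\|\partial_t\varphi(s,S_{s,T}X_s)\|_\V\,ds<\infty$ a.s.,
\item $\int_r^T\|\partial_x^2\varphi(s,S_{s,T}X_s)\|_{L^{(2)}(\check V,\V)}\,
  \|S_{s,T}Z_s\|_{\gamma(U,\check V)}^2\,ds<\infty$ a.s.,
\item for every $s\in[r,T]$ and at every $\omega\in\Omega$ the series
  \[
    Q_s=\sum_{u\in\U}\partial_x^2\varphi(s,S_{s,T}X_s)(S_{s,T}Z_su,S_{s,T}Z_su)
  \]
  converges unconditionally in $\V$,
\item $\int_r^T\|Q_s\|_\V\,ds<\infty$ a.s., and
\item almost surely
  \begin{align*}
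    \varphi(\tau,\bar X_\tau)
    &=\varphi(r,S_{r,T}X_r)
      +\int_r^\tau\partial_x\varphi(s,S_{s,T}X_s)\,S_{s,T}Z_s\,dW_s\\
    &\quad+\int_r^\tau\Big[\partial_t\varphi(s,S_{s,T}X_s)
      +\partial_x\varphi(s,S_{s,T}X_s)\,S_{s,T}Y_s+\tfrac12Q_s\Big]\,ds .
  \end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mild}]
Lemma~\ref{lem:trace} gives~(v), and it shows that~(iv) implies~(vi). By
Lemma~\ref{lem:regularization}, $\bar X$ is an It\^o process on $[r,T]$ with drift
$S_{s,T}Y_s$ and diffusion $S_{s,T}Z_s$, and $\bar X_s=S_{s,T}X_s$ holds
$ds\otimes\P$-almost everywhere. We may therefore replace $S_{s,T}X_s$ by
$\bar X_s$ in all the integrals. Also $S_{r,T}X_r=\bar X_r$ a.s., because $r<T$.
After this replacement, items~(i)--(iv) follow from
$\Lambda_T(\varphi,\bar X)<\infty$ and~\eqref{eq:gamma}. Item~(vii) is
identity~\eqref{eq:ito} for $\bar X$, which a.s.\ holds for all $t$
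simultaneously, evaluated at $t=\tau$.
\end{proof}

\end{document}
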